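\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}

\title{Odd-dimensional neighborly polytopes without large missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neighborly simplicial $(2k+1)$-polytope with $n\geq 2k+3$ vertices can have missing faces only in dimensions $k$ and $k+1$. Using Gale diagrams and iterated sewing, Novik and Zheng proved that dimension $k+1$ can be avoided when $k$ is odd and $n\geq 2k+4$, and when $k=2$ and $n\geq 9$. We give a short direct proof, in which the vertices are equally spaced, or almost equally spaced, points of the curve $(\cos t,\sin t,\dots,\cos kt,\sin kt,\cos((k+1)t-\varphi))$. The proof also covers all even $k$ and all $n\geq 2k+5$, which answers a question of Novik and Zheng.
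\end{abstract}

\section{Introduction}
The missing faces of a simplicial polytope are its inclusion-minimal non-faces. Write $m_i$ for the number of missing faces of dimension $i$, that is, of size $i+1$. Kalai \cite[Problem 19.5.42]{Kalai} asked how these numbers are constrained by the face numbers. Nagel \cite{Nagel} found the sharp upper bounds, and Novik and Zheng \cite{NZ} took up the question of how small the $m$-numbers can be.

Neighborly polytopes of odd dimension are a natural test case. For a neighborly simplicial $(2k+1)$-polytope with $n\geq 2k+3$ vertices, $m_k$ depends only on $n$ and $k$, the number $m_{k+1}$ is at most $\binom{n-k-3}{k}$, and all other $m$-numbers vanish \cite[Corollary 3.2]{NZ}. Novik and Zheng \cite[Theorem 6.2]{NZ} showed that $m_{k+1}=0$ is attained for odd $k\geq 3$ and all $n\geq 2k+4$, and for $k=2$ and all $n\geq 9$. Their proof builds an initial polytope from a Gale diagram or, when $k=2$, takes it from Finbow's enumeration \cite{Finbow}. It then adds vertices one at a time by Shemer's sewing \cite{Shemer}, maintaining neighborliness and stackedness conditions on a tower of links and balls.

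The purpose of this paper is to give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $k\geq 1$. Assume that $n\geq 2k+4$ if $k$ is odd and that $n\geq 2k+5$ if $k$ is even. Then some neighborly simplicial $(2k+1)$-polytope with $n$ vertices has missing faces only in dimension $k$.
\end{theorem}

The case of even $k\geq 4$ is new and answers \cite[Question 7.11]{NZ}. By \cite[Proposition 7.4]{NZ}, neither bound on $n$ can be lowered, even for spheres. The theorem also supplies the case $m_3=0$ of the result on neighborly $4$-spheres in \cite[Theorem 6.3]{NZ}, the only case of that result that depends on \cite[Section 7]{NZ}.

Our polytopes are given by explicit coordinates, and the proof uses no result of \cite{NZ}. It has three steps.
\begin{itemize}
\item We place the vertices along a closed curve on which $2k+2$ points lie in a hyperplane exactly when their parameters have a prescribed sum. It then suffices to rule out sets of $k+2$ pairwise non-consecutive vertices whose $(k+1)$-subsets are all faces.
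\item For equally spaced vertices, the sum condition confines such a set to two arcs with $k+1$ vertices each. When $k$ is odd, the arcs have room for only $k+1$ pairwise non-consecutive vertices, and the proof is complete.
\item When $k$ is even, a suitable phase of the curve leaves at most one such set, and moving $2k+2$ of the vertices slightly removes it.
\end{itemize}

Several ingredients are classical. The first $2k$ coordinates of our curve form the trigonometric moment curve of Carath\'eodory \cite{Car} and Gale \cite{Gale}, and we read off faces from zeros of trigonometric polynomials as in their work and that of Barvinok and Novik \cite{BN}. The sum condition is the group law on a rational curve with an isolated real node. Equally spaced points on such curves appear in incidence geometry; see Green and Tao \cite{GT} and Lin and Swanepoel \cite{LS}. Sets of $k+1$ pairwise non-consecutive vertices are the basis of Oppermann and Thomas's description \cite{OT} of triangulations of cyclic $2k$-polytopes, and Lemma \ref{reduction} is in the spirit of Dey's theorem \cite{Dey} that such a triangulation is determined by its $k$-skeleton. What is new here is the application of this curve to missing faces.

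The paper is organized as follows. Section 2 fixes notation and recalls the sum condition. Section 3 defines the polytopes and carries out the first step. Section 4 treats odd and even $k$ in turn and ends with an open question.

\section{Review of polytopes and trigonometric polynomials}
This section collects the definitions and the one analytic fact that we need. See \cite{Ziegler} for background on polytopes.

We identify a proper face of a simplicial polytope with its vertex set. Thus a proper subset $F$ of the vertices is a face if and only if some affine function vanishes on $F$ and is positive at all other vertices. A {\em missing face} is a non-face whose proper subsets are all faces. A simplicial $(2k+1)$-polytope is {\em neighborly} if every set of at most $k$ vertices is a face.

Throughout, $k\geq 1$ and $n\geq 2k+4$, and all congruences are modulo $n$. Vertices will be labeled by $\Z_n=\Z/n\Z$. We represent subsets of $\Z_n$ by sets of integers, and write $\sigma(A)$ for the sum of the elements of $A$ and $A+j$ for its translate by $j$. A subset of $\Z_n$ is {\em separated} if no two of its elements are cyclically consecutive. Among any $r$ consecutive elements of $\Z_n$, at most $\lceil r/2\rceil$ belong to a given separated set.

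For $\theta\in\R$, define the $n$-periodic curve $\gamma_\theta:\R\to\R^{2k+1}$ by
$$\gamma_\theta(t)=\left(\cos\tfrac{2\pi t}{n},\ \sin\tfrac{2\pi t}{n},\ \dots,\ \cos\tfrac{2\pi kt}{n},\ \sin\tfrac{2\pi kt}{n},\ \cos\tfrac{\pi((2k+2)t-\theta)}{n}\right).$$
Let $V_\theta$ be the span of the constant function $1$ and the coordinates of $\gamma_\theta$. These $2k+2$ functions are linearly independent, so composition with $\gamma_\theta$ identifies the affine functions on $\R^{2k+1}$ with the elements of $V_\theta$. For a list $S=(s_1,\dots,s_{2r})$ of real numbers, repetitions allowed, let
$$g_S(t)=\prod_{j=1}^{2r}\sin\frac{\pi(t-s_j)}{n}.$$

\begin{lemma}\label{sum}
Let $S=(s_1,\dots,s_{2r})$.
\begin{enumerate}
\item If $r\leq k$, or if $r=k+1$ and $\sum_j s_j\equiv\theta$, then $g_S\in V_\theta$.
\item If $r=k+1$ and a nonzero $f\in V_\theta$ has the zeros $s_1,\dots,s_{2k+2}$ in $\R/n\Z$, counted with multiplicity, then $\sum_j s_j\equiv\theta$.
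\end{enumerate}
\end{lemma}
\begin{proof}
Expanding the sines in exponentials shows that $g_S$ is a trigonometric polynomial of degree $r$ in $2\pi t/n$, with top-degree part
$$2(-4)^{-r}\cos\frac{\pi(2rt-\sum_j s_j)}{n}.$$
Hence $g_S\in V_\theta$ if $r\leq k$, while for $r=k+1$ we have $g_S\in V_\theta$ if and only if $\sum_j s_j\equiv\theta$. This proves part 1. For part 2, put $z=e^{2\pi it/n}$. Then $z^{k+1}f$ and $z^{k+1}g_S$ are nonzero polynomials in $z$ of degree at most $2k+2$ with $2k+2$ common roots. They are therefore proportional, and so $g_S\in V_\theta$.
\end{proof}

\section{Polytopes on a trigonometric curve}
In this section we define our polytopes and reduce Theorem \ref{main} to a statement about separated sets. The set $G$ in the following definition is needed only for even $k$.

\begin{definition}
Let $\theta\in\frac12+\Z$. Let $G\subset\Z_n$ be either empty or, provided that $n\geq 2k+5$, a set of size $2k+2$. For $j\in\Z$, put
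$$t_j=\begin{cases} j+\frac{1}{4k+3} & \text{if the residue of $j$ is in $G$},\\ j & \text{otherwise.}\end{cases}$$
Define $P(\theta,G)$ to be the convex hull of the $n$ points $\gamma_\theta(t_j)$, $j\in\Z_n$.
\end{definition}

Write $t(H)=\sum_{j\in H}t_j$. If $H\subset \Z_n$ has size $2k+2$, then $t(H)-\sigma(H)=|H\cap G|/(4k+3)$, and so
\begin{equation}\label{shift}
t(H)-\sigma(H)\in\begin{cases}[0,\frac12) & \text{if } H\neq G,\\ (\frac12,1) & \text{if } H=G.\end{cases}
\end{equation}

\begin{lemma}\label{neighborly}
$P(\theta,G)$ is a neighborly simplicial $(2k+1)$-polytope with $n$ vertices.
\end{lemma}
\begin{proof}
By \eqref{shift}, no set $H$ of size $2k+2$ satisfies $t(H)\equiv\theta$. By Lemma \ref{sum}(2), no hyperplane contains $2k+2$ of our points, so the polytope is full-dimensional and simplicial. If $|A|\leq k$, then the function $\prod_{a\in A}\sin^2(\pi(t-t_a)/n)$ lies in $V_\theta$ by Lemma \ref{sum}(1). It vanishes at $t_a$ for $a\in A$ and is positive at all other $t_j$. Thus all $n$ points are vertices and $A$ is a face.
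\end{proof}

To a separated $(k+1)$-set $A$ we attach the open interval $I(A)=(\ell(A),u(A))$, where
$$\ell(A)=t\big(A\cup(A-1)\big)\quad\text{and}\quad u(A)=t\big(A\cup(A+1)\big).$$
When $G=\emptyset$, these endpoints are $2\sigma(A)-(k+1)$ and $2\sigma(A)+(k+1)$.

\begin{lemma}\label{faces}
Let $A$ be a separated $(k+1)$-set that is a face of $P(\theta,G)$. Then $I(A)$ contains a number congruent to $\theta$. In particular, if neither $A\cup(A-1)$ nor $A\cup(A+1)$ equals $G$, then
\begin{equation}\label{window}
\dist\left(\sigma(A)-\tfrac{\theta}{2},\ \tfrac n2\Z\right)<\tfrac{k+1}{2}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $f\in V_\theta$ that vanishes at $t_a$ for $a\in A$ and is positive at all other $t_j$. For each $a\in A$, the function $f$ is positive at both ends of $(t_{a-1},t_{a+1})$. So besides $t_a$ it has a second zero $s_a$ in this interval, where $s_a=t_a$ in the case of a multiple zero. These $k+1$ intervals are disjoint modulo $n$. By Lemma \ref{sum}(2), the number $\sum_{a\in A}(t_a+s_a)$, which lies in $I(A)$, is congruent to $\theta$.

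Under the additional assumption, \eqref{shift} shows that the endpoints of $I(A)$ exceed the integers $2\sigma(A)\pm(k+1)$ by less than $\frac12$. Since $\theta\in\frac12+\Z$, a number congruent to $\theta$ lies strictly between these two integers. This is \eqref{window}.
\end{proof}

Call a separated $(k+2)$-set an {\em obstruction} if all of its $(k+1)$-subsets are faces.

\begin{lemma}\label{reduction}
If $P(\theta,G)$ has no obstructions, then all of its missing faces have dimension $k$.
\end{lemma}
\begin{proof}
By Lemma \ref{neighborly}, missing faces have at least $k+1$ elements. Suppose that $F$ is a missing face with at least $k+2$ elements. All $(k+1)$-subsets of $F$ are faces, so $F$ has no separated subset of size $k+2$. Since $n\geq 2k+4$, it follows that $F\neq\Z_n$. Hence $F$ splits into {\em runs}, that is, maximal intervals $[p,q]$ of consecutive elements; we represent each run by an interval of integers. Let $A^-$ consist of the elements $p,p+2,\dots$ of all runs, and let $A^+$ consist of the elements $q,q-2,\dots$ of all runs. These are separated sets of the same size $r$, and so $r\leq k+1$.

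Form a list $S$ from the numbers $t_j$ for $j\in F$, together with one extra number from $(t_{p-1},t_{q+1})$ for each run $[p,q]$ of odd size. This list has $2r$ terms, and for every run, an even number of them lie in $(t_{p-1},t_{q+1})$. Therefore $g_S$ vanishes at $t_j$ for $j\in F$ and has one and the same nonzero sign at all other $t_j$. We will choose the extra numbers so that $g_S\in V_\theta$. This makes $F$ a face, which is a contradiction.

If $r\leq k$, any choice works by Lemma \ref{sum}(1). If $r=k+1$, we need the sum of $S$ to be congruent to $\theta$. Placing all extra numbers at the left ends of their intervals would give the sum $\ell(A^+)$, and placing them at the right ends would give $u(A^-)$. All sums strictly in between are attained. So it suffices to find $\theta'\equiv\theta$ with
\begin{equation}\label{between}
\ell(A^+)<\theta'<u(A^-).
\end{equation}

We can pass from $A^-$ to $A^+$ through separated subsets of $F$ by increasing one element by $1$ at a time, working from right to left in each run of even size. All of these sets are faces, so by Lemma \ref{faces} each of their intervals contains a number congruent to $\theta$. If $A'$ is the set following $A$, then $I(A)$ and $I(A')$ both lie in the open interval $(\ell(A),u(A'))$. Its length is $2k+4$ if $G=\emptyset$, and by \eqref{shift} it is less than $2k+5$ otherwise. In both cases the length is at most $n$, so the interval contains only one number congruent to $\theta$. Consequently, a single $\theta'\equiv\theta$ lies in all the intervals from $I(A^-)$ to $I(A^+)$, and it satisfies \eqref{between}.
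\end{proof}

\section{Eliminating the missing $(k+1)$-faces}
By Lemmas \ref{neighborly} and \ref{reduction}, Theorem \ref{main} will follow once we choose $\theta$ and $G$ so that there are no obstructions.

Let $F$ be a separated $(k+2)$-set, and put $y=\sigma(F)-\theta/2$. The {\em arcs of $F$} are the two open arcs of length $k+1$ in $\R/n\Z$ centered at $y$ and $y+n/2$. Both centers are at distance $\frac14$ from an integer, so each arc contains exactly $k+1$ elements of $\Z_n$, and these are consecutive. For $v\in F$ we have $\sigma(F\backslash v)-\theta/2=y-v$. Hence
\begin{equation}\label{arcs}
\text{$F\backslash v$ satisfies \eqref{window} if and only if $v$ lies in one of the arcs of $F$.}
\end{equation}

\subsection{Odd values of $k$}
\begin{proof}[Proof of Theorem \ref{main} for odd $k$]
Take $P(\frac12,\emptyset)$, and suppose that $F$ is an obstruction. By Lemma \ref{faces} and \eqref{arcs}, $F$ is contained in its two arcs. Since $F$ is separated and $k+1$ is even, each arc contains at most $(k+1)/2$ elements of $F$. This contradicts $|F|=k+2$.
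\end{proof}

\subsection{Even values of $k$}
From now on, $k\geq 2$ is even and $n\geq 2k+5$. The two arcs can now hold $k+2$ elements of a separated set, but only in one way. To describe it, let $h=\lceil n/2\rceil$ and
$$R(a)=\{a,a+2,\dots,a+k\},\qquad F_0=R(0)\cup R(h),\qquad \theta_0=2\sigma(F_0)-k-\tfrac12.$$

\begin{lemma}\label{rotation}
Let $\theta=\theta_0+c$, where $c$ is an even integer. If all $(k+1)$-subsets of a separated $(k+2)$-set $F$ satisfy \eqref{window}, then $F=F_0+a$ for some integer $a$ with $2(k+1)a\equiv c$.
\end{lemma}
\begin{proof}
By \eqref{arcs}, $F$ is contained in its arcs. Each arc holds at most $k/2+1$ elements of $F$, hence exactly that many. So $F=R(a)\cup R(b)$, where the arcs are centered at $a+\frac k2\pm\frac14$ and $b+\frac k2\pm\frac14$. The centers differ by $n/2$. After interchanging the arcs if necessary, we may thus take $b=a+h$, that is, $F=F_0+a$. Write the first center as $a+\frac k2+\frac14-\frac\varepsilon2$ with $\varepsilon\in\{0,1\}$. If $n$ is odd, then $b-a=\frac n2+\frac12$ forces $\varepsilon=0$.

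The first center is $y$ or $y+n/2$, where $y=\sigma(F_0)+(k+2)a-\theta/2$. Doubling gives
$$2\sigma(F_0)+2(k+2)a-\theta\equiv 2a+k+\tfrac12-\varepsilon,$$
which simplifies to $2(k+1)a\equiv c-\varepsilon$. If $n$ is even, then parity forces $\varepsilon=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for even $k$]
Assume first that $\gcd(k+1,n)>1$. This divisor is odd, so $2(k+1)a\equiv 2$ has no solution. By Lemmas \ref{faces} and \ref{rotation}, $P(\theta_0+2,\emptyset)$ has no obstructions.

Assume now that $\gcd(k+1,n)=1$, and take $\theta=\theta_0$. Then $2(k+1)a\equiv 0$ implies that $2a\equiv0$, and hence that $F_0+a=F_0$. So $F_0$ is the only set that can satisfy the hypothesis of Lemma \ref{rotation}. We choose $G$ so as to destroy one of its $(k+1)$-subsets. Let
$$A_0=F_0\backslash 0,\qquad A_1=A_0-1=\{1,3,\dots,k-1\}\cup R(h-1),\qquad G=A_0\cup A_1.$$
Then
\begin{equation}\label{sigmaG}
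\sigma(G)=2\sigma(A_0)-(k+1)=2\sigma(A_1)+(k+1)=\theta_0-\tfrac12.
\end{equation}
We claim that $P(\theta_0,G)$ has no obstructions.

By \eqref{shift} and \eqref{sigmaG}, we have $\ell(A_0)=t(G)>\theta_0$ and $u(A_0)<\sigma(G)+2k+3<\theta_0+n$. So by Lemma \ref{faces}, $A_0$ is not a face. Furthermore, since $G\neq\Z_n$, there is only one way to partition $G$ into pairs of consecutive elements. Thus for a separated set $A$, the equality $A\cup(A-1)=G$ forces $A=A_0$, and $A\cup(A+1)=G$ forces $A=A_1$. By Lemma \ref{faces} again, every separated face of size $k+1$ other than $A_1$ satisfies \eqref{window}.

Suppose that $F$ is an obstruction. If $A_1\not\subset F$, then Lemma \ref{rotation} gives $F=F_0$, which is impossible because $F_0$ contains the non-face $A_0$. Hence $F=A_1\cup\{w\}$ for some $w$, and by \eqref{arcs}, $A_1$ is contained in the arcs of $F$. By \eqref{sigmaG}, $y=w-\frac{k+1}{2}-\frac14$, so the elements of $\Z_n$ in these arcs are
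$$w-k-1,\dots,w-1\qquad\text{and}\qquad w+h-k-1,\dots,w+h-1.$$
At most $k/2+1$ of the elements $w-k-1,\dots,w$ belong to $F$, and $w$ is one of them. The second arc therefore contains at least $k/2+1$ elements of $A_1$, which means that $R(w+h-k-1)\subseteq A_1$.

The two gaps between the progressions $\{1,3,\dots,k-1\}$ and $R(h-1)$ have lengths $h-k$ and $n-h-k+2$. Both are at least $3$ because $n\geq 2k+5$. So $R(w+h-k-1)$ lies within one of the two progressions, and the first is too short. Hence $w+h-k-1\equiv h-1$, that is, $w\equiv k$. But $k-1\in A_1$, so $F$ is not separated. This contradiction completes the proof.
\end{proof}

\begin{example}
Let $k=2$ and $n=9$. Then $\theta_0+2\equiv\frac12$, and our polytope is the convex hull of the points $\gamma_{1/2}(0),\dots,\gamma_{1/2}(8)$ in $\R^5$. By \eqref{window}, a separated triple whose sum is $2$, $3$, or $7$ modulo $9$ is not a face. Every separated $4$-set has the form $\{0,2,4,6\}+a$. Its triples have sums $3a+6$, $3a+8$, $3a+10$, and $3a+12$, and one of these is always $2$, $3$, or $7$ modulo $9$. So there are no obstructions, and $m_3=0$.
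\end{example}

We used only equally spaced and almost equally spaced parameters. Other spacings may bear on \cite[Conjecture 6.9]{NZ}, which predicts the possible values of $m_{k+1}$ for neighborly $2k$-spheres.

\begin{question}
Which values of $m_{k+1}$ are attained by simplicial polytopes with $n$ vertices on the curve $\gamma_\theta$?
\end{question}

{\small
\begin{thebibliography}{99}
\bibitem{BN} A.~Barvinok and I.~Novik. A centrally symmetric version of the cyclic polytope. {\em Discrete Comput. Geom.}, 39:76--99, 2008.
\bibitem{Car} C.~Carath\'eodory. \"Uber den Variabilit\"atsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen. {\em Rend. Circ. Mat. Palermo}, 32:193--217, 1911.
\bibitem{Dey} T.~K. Dey. On counting triangulations in $d$ dimensions. {\em Comput. Geom.}, 3:315--325, 1993.
\bibitem{Finbow} W.~Finbow. Simplicial neighbourly $5$-polytopes with nine vertices. {\em Bol. Soc. Mat. Mex.}, 21:39--51, 2015.
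\bibitem{Gale} D.~Gale. Neighborly and cyclic polytopes. In {\em Proc. Sympos. Pure Math., Vol. VII}, pages 225--232. Amer. Math. Soc., 1963.
\bibitem{GT} B.~Green and T.~Tao. On sets defining few ordinary lines. {\em Discrete Comput. Geom.}, 50:409--468, 2013.
\bibitem{Kalai} G.~Kalai. Polytope skeletons and paths. In {\em Handbook of Discrete and Computational Geometry}, third edition. CRC Press, 2017.
\bibitem{LS} A.~Lin and K.~Swanepoel. On sets defining few ordinary hyperplanes. {\em Discrete Anal.}, 2020. arXiv:1808.10849.
\bibitem{Nagel} U.~Nagel. Empty simplices of polytopes and graded Betti numbers. {\em Discrete Comput. Geom.}, 39:389--410, 2008.
\bibitem{NZ} I.~Novik and H.~Zheng. Missing faces of neighborly and nearly neighborly polytopes and spheres. arXiv:2505.20699, 2025.
\bibitem{OT} S.~Oppermann and H.~Thomas. Higher-dimensional cluster combinatorics and representation theory. {\em J. Eur. Math. Soc.}, 14:1679--1737, 2012.
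\bibitem{Shemer} I.~Shemer. Neighborly polytopes. {\em Israel J. Math.}, 43:291--314, 1982.
\bibitem{Ziegler} G.~M. Ziegler. {\em Lectures on Polytopes}. Springer, 1995.
\end{thebibliography}
}
\end{document}
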